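\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\def\bQ{{\mathbb Q}}\def\bZ{{\mathbb Z}}\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}\def\bF{{\mathbb F}}\def\bP{{\bf P}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cD{{\mathcal D}}
\def\cN{{\mathcal N}}\def\cO{{\mathcal O}}\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}\def\cT{{\mathcal T}}\def\cU{{\mathcal U}}
\def\cY{{\mathcal Y}}
\def\PU{{\rm PU}}\def\SU{{\rm SU}}
\newcommand\sect[1]{\bigskip\begin{center}{\bf #1}\end{center}\smallskip}
\newcommand\no[1]{\medskip\noindent{\bf #1.}}
\newcommand\bib[1]{\smallskip\noindent[#1]}
\begin{document}
\title[Singular arithmetic fake Grassmannians]{Arithmetic fake projective spaces and Grassmannians with quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{1. Introduction}

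Let $n$ be an odd integer $>3$, let $0<m<n$, and let $X$ be the symmetric space of $\PU(n-m,m)$. Its compact dual $X_u$ is the Grassmannian ${\bf Gr}_{m,n}$, of even complex dimension $N=m(n-m)$; for $m=1$ it is $\bP^{n-1}_{\bC}$. If $\Gamma$ is a cocompact arithmetic subgroup of $\PU(n-m,m)$, then $X/\Gamma$ is a projective variety with at worst quotient singularities, and the invariant forms on $X$ span a copy of $H^*(X_u,\bR)$ in its cohomology. When this is the whole cohomology and $\Gamma$ is {\it torsion-free}, $X/\Gamma$ is called an arithmetic fake $X_u$. Prasad and Yeung [PY1] proved that this can happen only for $n=5$, and only for groups coming from a division algebra over $\bQ(\sqrt{-7})$ ramified exactly above $2$. They constructed four examples for each of $m=1,2$. Other hermitian symmetric spaces were treated, again for torsion-free groups, in [PY2].

Their proof starts from the equality $\chi(\Gamma)=\chi(X_u)$, where $\chi(\Gamma)$ is the orbifold Euler-Poincar\'e characteristic. This equality is lost when $\Gamma$ has torsion. Fixed loci then contribute to the Euler number of $X/\Gamma$ with both signs, so the Betti numbers give no evident bound on the covolume. In dimension two, $\bP^2_{\bC}$ is itself a ball quotient [DM]. The closest result known to us for groups with torsion is that of Nakano and Matsukawa [NM]: for $N\geqslant6$, $\bP^N_{\bC}$ is not the Baily-Borel compactification of an arithmetic ball quotient. Their argument uses the geometry of $\bP^N_{\bC}$, which forces $\Gamma$ to be generated by reflections. It does not apply when only the Betti numbers are known.

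In this paper we remove the hypothesis that $\Gamma$ is torsion-free. We need only one Betti number, and we also allow $\Gamma$ to be noncocompact. Let $b_N(\Gamma)$ be the dimension of the space of square-integrable harmonic $N$-forms on $X/\Gamma$. In the compact case this is the middle Betti number of $X/\Gamma$. We always have $b_N(\Gamma)\geqslant b_N(X_u)$, and we study the condition
$$b_N(\Gamma)=b_N(X_u).\leqno(*)$$

The main result (Theorem 3) says that {\it a cocompact arithmetic subgroup, with or without torsion, can satisfy $(*)$ only if $n=5$, and it then lies in the normalizer of one of the groups constructed by Prasad and Yeung.} In particular, no compact arithmetic ball quotient of even dimension $>4$, singular or not, has the Betti numbers of a projective space. The theorem also says that {\it a noncocompact arithmetic subgroup can satisfy $(*)$ only if $n=5$, or if $n=7$ and the group comes from a hermitian form over $\bQ(\sqrt{-3})$.} The first of these cases occurs, for the moduli space $\bP(1,2,3,4,5)$ of cubic surfaces [ACT]. We do not know whether the second does. We do not treat even $n$, nor the lattices in products of unitary groups which are also considered in [PY1].

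The new ingredient is Theorem 1, which states that for maximal $\Gamma$ condition $(*)$ forces $\chi(\Gamma)/\chi(X_u)$ to be a submultiple of an explicit integer. Under $(*)$, the intersection number of two middle-dimensional cycles is determined by their Chern numbers, and the covolume appears in its denominator. So it suffices to find two cycles with small Chern numbers. We find them in characteristic $p$, in the supersingular locus. This locus was described by Vollaard and Wedhorn [VoW] for $m=1$, and by Xiao and Zhu [XZ] in general; see also [FI], and [dSG], [HTX] for related computations of intersection numbers. Our first cycle is one of the Deligne-Lusztig varieties which occur in these works. The second is obtained by an isogeny which changes the signature, a device due to Helm [H]. For definite groups, the principle that the numerator of a mass produces automorphic forms is familiar from Eisenstein congruences, see [MW]. Once Theorem 1 is proved, in \S3, we follow the plan of [PY1] in \S\S4 and 5: discriminant bounds leave finitely many number fields, and numerators of $L$-values eliminate them.

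\sect{2. Preliminaries}

\no{2.1} Write $n=2g+1$ and $\{m,n-m\}=\{a,b\}$, with $a=2j$ and $b=2i+1$. Thus $g=i+j$ and $N=2jb$. Condition $(*)$ passes from $\Gamma$ to any lattice containing it. So {\it until Theorem 3 we assume that $\Gamma$ is a maximal arithmetic subgroup satisfying $(*)$.} Put
$$\mu=\chi(\Gamma)/\chi(X_u)>0.$$

As in [PY1], \S1, there are a totally real field $k$ of degree $d$, a totally complex quadratic extension $\ell$ of $k$, a central division algebra $\cD$ over $\ell$ of degree $s\,|\,n$, and the special unitary group $G$ of a hermitian form on $\cD^{n/s}$, with the following properties. At one real place $v_0$ we have $G(k_{v_0})=\SU(a,b)$, and $G$ is compact at the others. There is a coherent collection of parahoric subgroups $P_v\subset G(k_v)$ such that $\Gamma$ consists of the $k$-points of the adjoint group which normalize every $P_v$ ([BP], 1.2 and 1.4). Put $\Lambda=G(k)\cap\prod P_v$. The group $\Gamma$ is cocompact if $d>1$ or $s=n$, and it is not cocompact if $d=s=1$ ([PY1], 4.4).

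Let $D_k$, $D_\ell$ be the absolute values of the discriminants, $f=D_\ell/D_k^2$ and $\delta=D_\ell^{1/2d}$. If $d$ is odd, the product formula shows that some finite place ramifies in $\ell$. Then $f\geqslant3$, as a dyadic place cannot divide the relative discriminant exactly once.

\no{2.2} Put $L_r=\zeta_k(1-r)$ for even $r$ and $L_r=L_{\ell|k}(1-r)$ for odd $r$. Put
$$R_\nu=2^{-(\nu-1)d}|L_2L_3\cdots L_\nu|,\qquad A_n=\prod_{r=1}^{n-1}\frac{r!}{(2\pi)^{r+1}}.$$
Let $\cT$ be the set of places which split in $\ell$ and at which $P_v$ is not hyperspecial. We use the following consequences of the volume formula of [P], proved in [PY1], \S2:
\begin{equation}\label{vol}
\mu=\iota^{-1}R_n\prod_ve'(P_v),\qquad \iota\leqslant n^{\#\cT}\eta,
\end{equation}
\begin{equation}\label{R}
R_n>D_k^{(n^2-1)/2}f^{(n-1)(n+2)/4}A_n^d.
\end{equation}
Here $\iota$ is a product of powers of primes dividing $n$. The local factor $e'(P_v)$, defined in [PY1], 2.1, is a positive integer. It equals $1$ if $P_v$ is hyperspecial, or if $v$ ramifies in $\ell$ and $P_v$ is special. It exceeds $n$ for $v\in\cT$. If $\cD$ has local index $n$ above $v$, it equals $\prod_{r=1}^{n-1}(q_v^r-1)$, where $q_v$ is the order of the residue field.

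In [PY1], 2.5, $\eta$ is the order of the $n$-torsion of the class group of $\ell$. The classes which occur there are those of ideals $\mathfrak a$ with $\mathfrak a^n=(x)$ and $N_{\ell/k}(x)\in k^{\times n}$, and these have principal norm. So we may, and do, take $\eta$ to be the order of the $n$-torsion of the kernel of the norm map on class groups. This kernel has order $h_\ell/h_k$.

\no{2.3} Let $w_\ell$ be the number of roots of unity in $\ell$. Then $w_\ell\leqslant12,18,30$ for $d=2,3,4$, and $w_\ell\leqslant3\cdot2^d$ always. The function
$$\xi(x)=(D_kf)^{x/2}\big(\pi^{-(x+1)/2}\Gamma(\tfrac{x+1}2)\big)^dL_{\ell|k}(x)$$
is entire of order one, is symmetric about $1/2$, and has its zeros in the critical strip. By its Hadamard product, $\xi(1)\leqslant\xi(2)$. The class number formula gives $h_\ell/h_k\leqslant2^{1-d}w_\ell\,\xi(1)$. Hence
\begin{equation}\label{eta}
\eta\leqslant\frac{2w_\ell\,\zeta_k(2)}{(4\pi)^d}D_kf\leqslant2w_\ell\Big(\frac{\pi}{24}\Big)^dD_kf\leqslant6\Big(\frac{\pi}{12}\Big)^dD_kf.
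\end{equation}
From \eqref{vol}, \eqref{R} and \eqref{eta} we obtain
\begin{equation}\label{low}
\mu\geqslant R_n/\eta>\tfrac16\,\delta^{d(n^2-3)/2}(12A_n/\pi)^d.
\end{equation}

If $n$ is prime and $\eta>1$, then $\ell$ has an unramified extension of degree $2dn$ over $\bQ$. The unconditional discriminant bounds of [D] then give
\begin{equation}\label{odl}
\delta>9.8,\ 11.3,\ 11.7\quad\text{for}\quad 2dn\geqslant20,\ 28,\ 30\quad\text{respectively.}
\end{equation}
We also recall from [PY1], 3.1, that $\delta>3.28$ for $d\geqslant2$, that $\delta>4.6$ for $d\geqslant3$, and that $D_k^{1/d}>5.18,\ 6.8,\ 8.18$ for $d\geqslant4,5,6$ respectively. Lists of fields of small discriminant are taken from the standard tables, see [JR].

\no{2.4} For a prime $\lambda$, let $U_\lambda\subset\bZ_\lambda^\times$ be the image of the cyclotomic character of $k$, and $d_\lambda$ its index. Then $d_\lambda$ is the degree of $k\cap\bQ(\mu_{\lambda^\infty})$, so $\prod_\lambda d_\lambda$ divides $d$. Let $w_{2c}(k)$ be the largest integer which, for all $\lambda$ and all $u\in U_\lambda$, divides $u^{2c}-1$ in $\bZ_\lambda$. Put
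$$W_g(k)=w_2(k)w_4(k)\cdots w_{2g}(k).$$
As $-1\in U_\lambda$ and $\bZ_\lambda^\times/\{\pm1\}$ is procyclic, the exponent of $2$ in $w_{2c}(k)$ is $3+v_2(cd_2)$. The exponent of an odd prime $\lambda$ is $1+v_\lambda(cd_\lambda)$ if $\lambda-1$ divides $2cd_\lambda$, and is $0$ otherwise. For $k=\bQ$ we get $24,240,504,480,264,\dots$. Running through the possible $d_\lambda$ gives the following upper bounds.
\begin{equation}\label{wtab}
\begin{array}{c|cccc}
d&2&3&4&5\\ \hline
w_2(k)&120&168&240&264\\
W_2(k)/W_2(\bQ)&5&49&20&121\\
W_3(k)/W_3(\bQ)&25&49&325&1331
\end{array}
\end{equation}
Both ratios are $1$ if $k$ is a noncyclic cubic field, or a quadratic field with $D_k>13$.

Call a prime $p$ {\it admissible} if $k$ has a place $\mathfrak p$, inert in $\ell$, with $k_{\mathfrak p}=\bQ_p$.

\begin{lemm}
{\rm (a)} $W_g(\bQ)$ divides $(4g)!$, and $W_g(k)\leqslant d^{3g}W_g(\bQ)$.

{\rm (b)} For each prime $\lambda$ there are infinitely many admissible $p$ such that $v_\lambda(p^{2c}-1)=v_\lambda(w_{2c}(k))$ for $1\leqslant c\leqslant n$.
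\end{lemm}

\noindent{\it Proof.} (a) The exponent of $\lambda$ in $W_g(\bQ)$ is $\sum_{r\geqslant0}\lfloor2g/\lambda^r(\lambda-1)\rfloor$, which gives the first assertion. Write $d_\lambda=\lambda^\alpha x$ with $x$ prime to $\lambda$. If $x=1$, the $\lambda$-part of $W_g(k)/W_g(\bQ)$ is at most $\lambda^{\alpha g}$. If $x>1$, then $\lambda=2xy+1\geqslant5$ for an integer $y$, and the exponent of $\lambda$ in $W_g(k)$ is at most $\alpha g+5g/4y$. Moreover $\lambda^{5/4y}\leqslant(2x+1)^{5/4}\leqslant x^3$. In both cases the $\lambda$-part of the ratio is at most $d_\lambda^{3g}$.

(b) Choose an element of the absolute Galois group of $k$ whose image generates $U_\lambda/\{\pm1\}$. After multiplying it by a complex conjugation if necessary, it is nontrivial on $\ell$. Now apply the Chebotarev theorem to the places of degree one. \qed

\no{2.5} We regard $X_u$ as the Grassmannian of $a$-planes in $\bC^n$, with tautological subbundle $\cA$ and quotient bundle $\cB$, and $X$ as an open subset of it. Matching the Chern forms of $\cA$ on the two spaces identifies $H^*(X_u,\bR)$ with the algebra of invariant forms on $X$. By Hirzebruch proportionality, $\int_{X/\Gamma}\alpha=\mu\int_{X_u}\alpha$ in the top degree.

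By a {\it good cover} we mean a manifold $Y=X/\Gamma_1$, with $\Gamma_1$ torsion-free and of finite index in $\Gamma$, on which the elements of $H^*(X_u,\bZ)$ have integral periods. For $z\in H_N(Y,\bZ)$, define $z_u\in H^N(X_u,\bZ)$ by $z_u\cdot\alpha=\int_z\alpha$, the dot being the intersection pairing of $X_u$. We extend $z\mapsto z_u$ linearly to $\bZ_\lambda$-coefficients.

\begin{lemm}
Let $Y$ be a good cover. Let $\theta$ be a closed $\Gamma$-invariant $N$-form on $X$, compactly supported modulo $\Gamma$, with integral periods on $Y$. Define $\theta_u\in H^N(X_u,\bR)$ by $\theta_u\cdot\alpha=\int_{X/\Gamma}\theta\wedge\alpha$. Then $\theta_u\cdot z_u\in\mu\bZ$ for all $z\in H_N(Y,\bZ)$. In particular, $z'_u\cdot z_u\in\mu\bZ_\lambda$ for all $z,z'\in H_N(Y,\bZ_\lambda)$.
\end{lemm}

\noindent{\it Proof.} Take a compactly supported closed form on $Y$ dual to $z$, and let $\theta_z$ be the sum of its translates under $\Gamma_1\backslash\Gamma$. Then $\int_{X/\Gamma}\omega\wedge\theta_z=\int_z\omega$ for every closed $\Gamma$-invariant $\omega$.

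The form $\theta$ differs from its harmonic projection by an $L^2$-limit of differentials of compactly supported forms. So the two have the same pairing with every closed square-integrable form. By $(*)$ the projection is an invariant form, and pairing it with invariant forms shows that it is $\theta_u/\mu$. Pairing it with $\theta_z$ gives $\theta_u\cdot z_u/\mu=\int_z\theta\in\bZ$.

For integral $z'$ we may take $\theta=\theta_{z'}$, since its class on $Y$ is a sum of transfers of pull-backs of an integral class. The last assertion follows by bilinearity. \qed

\begin{lemm}
If $n$ is prime and $s=n$, then the nontrivial elements of $\Gamma$ have only isolated fixed points in $X$, and $\mu\leqslant1$.
\end{lemm}

\noindent{\it Proof.} Such an element is represented by a noncentral element of $\cD$. This generates a maximal subfield, so it has distinct eigenvalues, which proves the first assertion. The Euler number of $X/\Gamma$ is therefore $\chi(\Gamma)+\sum_x(1-1/\#\Gamma_x)\geqslant\chi(\Gamma)$. The orthogonal complement of the invariant forms is stable under the Lefschetz operator. So by $(*)$, hard Lefschetz and Poincar\'e duality, it vanishes in all even degrees. Hence the Euler number is at most $\chi(X_u)$. \qed

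\sect{3. Two supersingular cycles}

\no{3.1} The Schubert classes $s_\kappa(\cA^\vee)=s_{\kappa'}(\cB)$ are indexed by partitions $\kappa$ in an $a\times b$ rectangle, or by the subsets $I=\{\kappa_r+a-r\}$ of $\{0,\dots,2g\}$. The dual class has index set $2g-I$. For a subset $J$ of $\{1,\dots,g\}$ with $j$ elements, let $\sigma_J$ be the class with $I=\{g\pm c:c\in J\}$. The $\sigma_J$ are thus orthonormal elements of $H^N(X_u,\bZ)$.

For a prime $p$ put $t=-1/p$, and for any $J\subset\{1,\dots,g\}$ put
$$\phi_J=\prod_{c\in J}(t^c-t^{-c}).$$
Write $\phi=\phi_{\{1,\dots,g\}}$, and $J^c$ for the complement of $J$. The letter $\epsilon$ will denote various numbers of the form $\pm p^r$, $r\in\bZ$, which are independent of $J$ and $\kappa$.

\begin{prop}
For all but finitely many admissible $p$, there is a good cover $Y$ such that for every prime $\lambda\neq p$ there exist $z,z'\in H_N(Y,\bZ_\lambda)$ with
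$$z_u=\epsilon\sum_{\#J=j}\phi_J\,\sigma_J,\qquad z'_u=\epsilon\,\phi\sum_{\#J=j}\phi_{J^c}\,\sigma_J.$$
\end{prop}

The proof occupies 3.2--3.6. It does not use $(*)$.

\no{3.2} The algebra $\cD$ has a positive involution of the second kind. So $G$ is the derived group of the similitude group $\widetilde G/\bQ$ of a PEL datum of type A, with symmetric space $X$. For almost all $p$, the datum is unramified at $p$ and has a hyperspecial subgroup $K_p\subset\widetilde G(\bQ_p)$ which normalizes $P_v$ for all $v|p$. Fix such a prime $p$ which is odd and admissible. Let $\bF$ be an algebraic closure of $\bF_p$ and $\cO$ its ring of Witt vectors. Embed $\cO$ in $\bC$ so that $v_0$ induces $\mathfrak p$, and use this embedding to ignore Tate twists.

Let $K^p$ run through the small compact open subgroups of $\widetilde G({\mathbb A}_f^p)$ which normalize the remaining $P_v$. By [Ko], \S\S5 and 8, the moduli space $\cS$ of abelian schemes with this PEL structure and level $K^p$ is smooth and quasi-projective over $\cO$. Its complex fibre is a disjoint union of copies of the Shimura variety. The neutral component of each copy is $Y=X/\Gamma_1$, where $\Gamma_1\subset\Gamma$ is torsion-free.

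Decompose the first de Rham cohomology of the universal abelian scheme according to the embeddings of $\ell$, and apply Morita equivalence. For one of the two embeddings above $v_0$ we get a bundle of rank $n$ whose Hodge subbundle has rank $a$. On $X$ this subbundle is $\cA$, and we denote it by $\cA$ on $\cS$ also. In particular $Y$ is a good cover.

\no{3.3} The basic Newton stratum of $\cS_\bF$ is nonempty ([ViW], Theorem 1.6). Fix an abelian variety $A_0$ in it. After Morita equivalence, the $\mathfrak p$-part of its isocrystal is $\cN_0\oplus\cN_1$, of slope $1/2$. The summands have dimension $n$, are interchanged by $F$ and $V$, and are put in duality by the polarization $\langle\ ,\ \rangle$. We number them so that $\cA$ belongs to $\cN_0$.

For a lattice $M\subset\cN_0$, let $M^\perp\subset\cN_1$ be its dual and put $M^*=F^{-1}M^\perp$. Since $F$ and $V$ are adjoint, $M\oplus M^\perp$ is a Dieudonn\'e module exactly when $pM^*\subset M\subset M^*$. Its Hodge subspace in $M/pM$ is then $VM^\perp/pM\cong M^*/M$. So the lattices of the required signature are those with
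\begin{equation}\label{latt}
pM^*\subset M\subset M^*,\qquad {\rm rank}\ M^*/M=a.
\end{equation}

There is a lattice $M_0$ with $M_0^*=M_0$. Indeed, the fixed vectors of $p^{-1}F^2$ form a $\bQ_{p^2}$-structure on $\cN_0$, on which $\langle x,Fy\rangle$ is skew-hermitian. The parity of the valuation of the Gram determinant of this form does not depend on the basis of $\cN_0$. For the lattice of $A_0$ the valuation is $a$, which is even. So the skew-hermitian space contains a unimodular lattice.

\no{3.4} Let $S$ be the perfection of a projective $\bF$-scheme. Let $M$ be a family of lattices over $S$, that is, a locally free lattice in $\cN_0\otimes W(\cO_S)$. Suppose that it satisfies \eqref{latt}, with $M^*/M$ a vector bundle. Over perfect rings, $p$-divisible groups are classified by Dieudonn\'e modules (Gabber; see [L], Theorem 6.4). Leaving the components at the other places above $p$ unchanged, we therefore get an abelian scheme over $S$ with PEL structure and a $p$-power quasi-isogeny to $A_0\times S$. It inherits a full prime-to-$p$ level structure from $A_0$. This gives morphisms $S\to\cS_\bF$, compatible as $K^p$ varies, under which $\cA$ pulls back to $M^*/M$.

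Let $\int_S$ be any $\bZ_\lambda$-linear form on $H^N(S,\bZ_\lambda)$. We claim that {\it there is $z\in H_N(Y,\bZ_\lambda)$ such that $z_u\cdot s_\kappa(\cA)=\int_Ss_\kappa(M^*/M)$ for all $\kappa$ with $|\kappa|=N/2$.}

By additivity we may assume that $S$ is connected. It then maps to one connected component $\cY$ of $\cS$. This component is smooth and has an $\cO$-point, so $\cY_\bC$ is connected. The group $\widetilde G({\mathbb A}_f^p)$ is transitive on the components of the Shimura variety of level $K_p$ ([Ki], Lemma 2.2.5). After changing the level structure we may therefore assume that $\cY_\bC=Y$.

By Poincar\'e duality, the form induced by $\int_S$ on $H^N(\cY_\bF,\bZ_\lambda)$ is given by a class in $H^N_c(\cY_\bF,\bZ_\lambda)$. The compactly supported cohomology groups of the fibres of $\cY$ are the stalks of a sheaf on ${\rm Spec}\,\cO$, so there is a specialization map
$$H^N_c(\cY_\bF,\bZ_\lambda)\longrightarrow H^N_c(Y,\bZ_\lambda)=H_N(Y,\bZ_\lambda).$$
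Specialization commutes with the trace and with cup product by the Chern classes of $\cA$. The image of our class is the required $z$.

\no{3.5} We need two remarks. First, suppose that $pM''\subset M'\subset M''$, and that $\cU=M''/M'$ is a vector bundle. Then $M'/pM'$ and $M''/pM''$ have the same Chern classes. Also $\cU^\dagger=M'^*/M''^*$ is a vector bundle whose Frobenius pull-back is $\cU^\vee$. So the Chern roots of $\cU^\dagger$ are $t$ times those of $\cU$.

Second, let $S\subset T$ be the zero locus of a section of a vector bundle $\mathcal E$, and let $\int_T$ be a linear form on $H^*(T,\bZ_\lambda)$. Multiplication by the Euler class with supports in $S$ gives a linear form $\int_S$ on $H^*(S,\bZ_\lambda)$. For classes $\alpha$ coming from $T$ it satisfies $\int_S\alpha=\int_T\alpha\,c_{\rm top}(\mathcal E)$.

We now construct the first cycle. Let $T$ be the perfection of the Grassmannian of rank $j$ quotients $\cQ$ of $M_0/pM_0$. Let $x_1,\dots,x_j$ be the Chern roots of $\cQ$, and let $M$ be the kernel of $M_0\to\cQ$. Then $M\subset M_0\subset M^*$ and $M^*/M_0=\cQ^\dagger$. Multiplication by $p$ gives a map $\cQ^\dagger\to\cQ$; let $S_j$ be its zero locus. On $S_j$ condition \eqref{latt} holds, and $M^*/M$ has Chern roots $x_r,tx_r$. The relevant Euler class is $\prod_{r,r'}(x_r-tx_{r'})$.

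Write $\Delta$ for the Vandermonde determinant and $a_I$ for the alternant with exponents $I$, so that $s_\kappa=a_I/\Delta$. The integral over $T$ of a symmetric polynomial $\psi(x)$ is $\pm1/j!$ times the coefficient of $(x_1\cdots x_j)^{2g}$ in $\psi\Delta(x)^2$. Since
$$\Delta(x,tx)=\epsilon\,\Delta(x)^2\prod_{r,r'}(x_r-tx_{r'}),$$
the number $\int_{S_j}s_\kappa(M^*/M)$, for $|\kappa|=jb$, is $\epsilon/j!$ times the coefficient of $(x_1\cdots x_j)^{2g}$ in $a_I(x_1,tx_1,\dots,x_j,tx_j)$.

Expand this determinant along pairs of rows. The coefficient vanishes unless $I$ is a union of pairs $\{g+c,g-c\}$, $c\in J$. In that case each pair contributes the minor $-t^g(t^c-t^{-c})x^{2g}$, and the $j!$ assignments of pairs to variables contribute equally. The pairs are nested in the same way for every $J$, so the sign does not depend on $J$. The integral is therefore $\epsilon\phi_J$, and 3.4 gives the class $z$.

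\no{3.6} The construction of $S_j$ makes sense with $g$ in place of $j$. It gives a family $M_1$ over $S_g$ such that $\cA_1=M_1^*/M_1$ has rank $2g$ and $M_1/pM_1^*$ is a line bundle. Let $\beta$ be the class of this line bundle. By the first remark and the computation in 3.5,
\begin{equation}\label{beta}
c(\cA_1)(1+\beta)=1,\qquad\int_{S_g}\beta^g=\int_{S_g}c_g(\cA_1^\vee)=\epsilon\phi.
\end{equation}

Let $T'\to S_g$ be the perfected Grassmann bundle of rank $i$ subbundles $\cU\subset\cA_1$. Let $u_1,\dots,u_i$ be the Chern roots of $\cU$, and let $M\subset M_1^*$ be its inverse image. Then $M_1^*/M^*=\cU^\dagger$. Let $S'$ be the zero locus of the natural map $M/pM_1^*\to\cU^\dagger$. On $S'$ we have
$$pM^*\subset pM_1^*\subset M_1\subset M\subset M^*.$$
So $M/pM^*$ is a vector bundle of rank $b$ with Chern roots $u_r,\beta,tu_r$, and \eqref{latt} holds. We have $c(M^*/M)\,c(M/pM^*)=1$, so a Schubert class pulls back to $s_{\kappa'}(u,\beta,tu)$. The Euler class is now
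$$\prod_r(tu_r-\beta)\prod_{r,r'}(tu_r-u_{r'}).$$

Let $P(u)$ be the monic polynomial whose roots are the Chern roots of $\cA_1$. The push-forward of a symmetric polynomial $\psi(u)$ to $S_g$ is $\pm1/i!$ times the coefficient of $(u_1\cdots u_i)^{-1}$ in $\psi\Delta(u)^2/\prod_rP(u_r)$. By \eqref{beta}, $1/P(u)=(u-\beta)/u^n$. The factors $u_r-\beta$, the Euler class and $\Delta(u)^2$ multiply to $\epsilon\Delta(u,\beta,tu)$. Hence $\int_{S'}s_{\kappa'}(u,\beta,tu)$ is $\epsilon/i!$ times the integral over $S_g$ of the coefficient of $(u_1\cdots u_i)^{2g}$ in
$$a_{I'}(u_1,tu_1,\dots,u_i,tu_i,\beta),\qquad I'=\{2g-x:x\notin I\}.$$

For $|\kappa|=jb$ the elements of $I'$ add up to $bg$. So the coefficient vanishes unless $I'$ consists of $g$ and $i$ pairs $\{g\pm c\}$. This means that the Schubert class is some $\sigma_J$, and that $c$ runs through $J^c$. As before, the coefficient is then $\epsilon\,i!\,\phi_{J^c}\beta^g$. Now \eqref{beta} and 3.4 give the class $z'$. This proves Proposition 1.

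\no{3.7} The two classes were chosen so that their intersection number is a product:
$$z_u\cdot z'_u=\epsilon\,\phi\sum_J\phi_J\phi_{J^c}=\epsilon\binom gj\prod_{c=1}^g(p^{2c}-1)^2.$$
By Lemma 2, this number lies in $\mu\bZ_\lambda$. Choosing $p$ for each $\lambda$ as in Lemma 1(b), we obtain the following.

\begin{theo}
If $\Gamma$ is a maximal arithmetic subgroup satisfying $(*)$, then $\chi(\Gamma)/\chi(X_u)$ is a submultiple of $\binom gjW_g(k)^2$.
\end{theo}

The next proposition takes the place of Proposition 1 of [PY1].

\begin{prop}
Let $\lambda>n+1$ be a prime not dividing $D_k$. If $\lambda\leqslant2n+1$, assume also that $\ell\neq k(\sqrt{-\lambda})$. Then $\lambda$ does not divide the numerator of any of $L_2,\dots,L_n$.
\end{prop}

\noindent{\it Proof.} We have $d_\lambda=1$, so $\lambda$ does not divide $n\binom gjW_g(k)$. By Theorem 1 and \eqref{vol}, $v_\lambda(R_n)\leqslant0$. It remains to see that every $L_r$ is $\lambda$-integral. Let $\psi$ be the quadratic character of $\ell/k$, and $\omega$ the cyclotomic character of $k$ modulo $\lambda$. By Deligne and Ribet [DR], $L_r$ is $\lambda$-integral unless $(\psi\omega)^r=1$. As $\omega$ has order $\lambda-1>r$, this would force $\lambda=2r+1$ with $r$ odd, and $\ell=k(\sqrt{-\lambda})$. \qed

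\sect{4. Restrictions on $n$}

\no{4.1} We first list the $L$-values to be used. For real quadratic $k$, Siegel's formula expresses $120\,\zeta_k(-3)$ as $\sum_x\sigma_3((D_k-x^2)/4)$, where $x^2<D_k$, $x\equiv D_k\pmod2$, and $\sigma_3$ is the sum of the cubes of the divisors.
{\small
$$\begin{array}{c|cccccccc}
D_k&5&8&12&13&17&21&24&28\\
120\zeta_k(-3)&2&11&46&58&164&308&522&904\\ \hline
D_k&29&33&37&40&41&44&53&\\
120\zeta_k(-3)&942&1692&2258&3154&3584&4306&7750&\\ \hline
D_k&56&57&60&61&65&69&73&\\
120\zeta_k(-3)&10012&11468&12888&13022&17968&19800&27580&
\end{array}$$}
The next table contains the totally real cubic fields with $D_k<316$, the cyclic ones with $D_k<961$, and the totally real quartic fields with $D_k<1600$.
$$\begin{array}{c|ccccccc|cc}
D_k&49&81&148&169&229&257&361&725&1125\\[2pt]
\zeta_k(-3)&\frac{79}{210}&\frac{199}{90}&\frac{577}{30}&\frac{11227}{390}&\frac{1333}{15}&\frac{1891}{15}&\frac{4087}{10}&\frac{541}{15}&\frac{2522}{15}
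\end{array}$$
These values, and the others below, follow from the functional equation and the Euler product, the denominators being bounded by [DR].

Except for $D_k=5,8,12,21,41,69$, the numerator of each $\zeta_k(-3)$ has a prime factor $\geqslant29$ not dividing $D_k$. For $D_k=5,8,12,21$ we have respectively
$$\zeta_k(-5)=67/630,\quad19^2/252,\quad41^2/126,\quad17971/63,$$
and $17971$ is prime.

\no{4.2} Assume in the rest of this section that $n\geqslant7$. Theorem 1, Lemma 1(a) and \eqref{low} give
$$\delta<\Phi(n,d):=\Big[\frac{\pi}{12A_n}\big(3\cdot2^gd^{6g}W_g(\bQ)^2\big)^{1/d}\Big]^{2/(n^2-3)}.$$
The function $\Phi$ decreases as $d$ increases. For $n\geqslant17$ we have $A_n\geqslant A_{17}>e^{-71.5}$ and $(4g)!\leqslant(2g)^{4g}$. Hence
$$\log\Phi(n,d)<\frac{70.2+(\log3+g\log2+6g\log d+8g\log2g)/d}{2g^2+2g-1},$$
and the right side decreases as $g$ increases. It follows that $\Phi(n,2)<3.1$ for $n\geqslant19$, and $\Phi(n,1)<\sqrt3$ for $n\geqslant345$. Direct evaluation gives the following upper bounds for $\Phi(n,d)$.
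$$\begin{array}{c|cccccc}
d\,\backslash\,n&7&9&11&13&15&17\\ \hline
2&10.5&6.8&4.9&4.1&3.2&2.7\\
3&8.4&5.7&4.2\\
4&7.4&5.1\\
5&6.7
\end{array}$$

\no{4.3} Suppose that $d\geqslant2$. Comparison with 2.3 leaves the following cases.

\smallskip
\noindent$\bullet$ $n=13$, $d=2$ and $D_\ell^{1/2}<17$.

\noindent$\bullet$ $n=11$, $d=2$ and $D_\ell^{1/2}<25$.

\noindent$\bullet$ $n=9$, and either $d=2$, $D_\ell^{1/2}<47$, or $d=3$, $D_k<186$.

\noindent$\bullet$ $n=7$ and $d\leqslant4$. Here $\eta=1$ by \eqref{odl}, so $D_\ell^{12}A_7^d<3W_3(k)^2$. By \eqref{wtab}, $D_k<295$ if $d=3$ and $D_k<1340$ if $d=4$. If $d=2$ and $D_k>13$, then $D_\ell^{1/2}<55$.

\smallskip
All these fields $k$ appear in 4.1. The field $\bQ(\sqrt{41})$ does not occur: its narrow class number is $1$, so $f\geqslant3$ and $D_\ell^{1/2}>71$. If $D_k=8$ and $n\geqslant9$, then $\ell\neq k(\sqrt{-19})$, since that field has $D_\ell^{1/2}=152$. So in every case the values in 4.1 contradict Proposition 2. We conclude that $k=\bQ$.

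\no{4.4} By 4.2 we now have $n\leqslant343$. As $691$ divides the numerator of $\zeta(-11)$, Proposition 2 gives $n\leqslant11$. Theorem 1 and \eqref{R} give
$$D_\ell^{(n-1)(n+2)/4}A_n<\eta\binom gjW_g(\bQ)^2.$$
With $\eta\leqslant\pi D_\ell/2$, this yields $D_\ell<35$ for $n=11$, $D_\ell<70$ for $n=9$, and $D_\ell<167$ for $n=7$. In the last range the class number is at most $10$, and it is $7$ only for $D_\ell=71,151$. Using the inequality again, we get $D_\ell\leqslant110$ for $n=7$. The following table gives one $L$-value for each imaginary quadratic field with $D_\ell\leqslant110$.
{\small
$$\begin{array}{c|ccccccccc}
D_\ell&24&39&40&43&51&52&56&59&67\\
-L_3&46&176&158&166&268&302&396&402&502\\ \hline
D_\ell&79&83&84&88&91&103&104&107\\
-L_3&992&930&1052&1118&1100&1904&1866&1746
\end{array}$$
$$\begin{array}{c|ccccccc}
D_\ell&8&11&15&19&20&23&35\\
L_5&57&2550/11&992&2690&3522&6816&42372\\ \hline
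D_\ell&47&55&68&71&87&95\\
L_5&169920&341984&867588&1088160&2703072&4033248
\end{array}$$
$$\begin{array}{c|ccc}
D_\ell&4&7&31\\
-L_7&61/2&1168&18542496
\end{array}\qquad\qquad
\begin{array}{c|c}
D_\ell&3\\
L_9&1618/27
\end{array}$$}
Each numerator has a prime factor $\lambda\geqslant11$ different from $D_\ell$, and for $D_\ell<35$ we can take $\lambda\geqslant17$. So Proposition 2 leaves only $n=7$, $D_\ell=3$.

If $\Gamma$ were cocompact in this case, we would have $s=7$, and $\cD$ would ramify above a prime $q\geqslant7$ which splits in $\ell$. Then $e'(P_q)>7^{20}$, and $\mu>3^{27/2}A_7\,7^{19}>1$, contrary to Lemma 3. We have proved the following.

\begin{theo}
If $n\geqslant7$ and $(*)$ holds, then $n=7$, $k=\bQ$, $\cD=\ell=\bQ(\sqrt{-3})$, and $\Gamma$ is not cocompact.
\end{theo}

\sect{5. The case $n=5$ and the main result}

\no{5.1} Let $n=5$ and let $\Gamma$ be cocompact.

\begin{lemm}
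If $k$ is one of the fields listed in {\rm 4.1}, then either $D_k=41$ and $f=49$, or $D_k=5$ and $f>96$.
\end{lemm}

\noindent{\it Proof.} Proposition 2, applied to $\zeta_k(-3)$, leaves three possibilities: $D_k=5$; $D_k=41$ with $\ell=k(\sqrt{-7})$; and $D_k=8,21,69$ with $\ell=k(\sqrt{-11})$. In the third case, $L_5$ is the product of $2550/11$ and a $17$-integral Dirichlet $L$-value, so $\lambda=17$ excludes it.

The field $\bQ(\sqrt5)$ has seven totally complex quadratic extensions with $f\leqslant96$. For $f=61$ we have $L_3=420$, and we take $\lambda=7$. For the others we use $L_5$, as follows.
$$\begin{array}{c|cccccc}
f&5&9&16&41&49&64\\
L_5&1172/25&1984/3&8805&608320&32\cdot42372&\in57\bZ\\
\lambda&293&31&587&1901&107&19
\end{array}$$
This proves the lemma. \qed

\no{5.2} Suppose first that $s=1$. Then $d\geqslant2$, and $G=\SU(E)$ for a hermitian space $E$ of dimension $5$ over $\ell$. Theorem 1 alone leaves many fields here, so we shall intersect $z$ with a totally geodesic subvariety. Put $\nu=3$ if $a=4$, and $\nu=4$ if $a=2$.

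The adjoint group acts on the local Dynkin diagram through $\bZ/5\bZ$ if $v$ splits in $\ell$, and trivially otherwise. Since $\Gamma$ is maximal, $P_v$ is therefore hyperspecial or Iwahori in the first case, and maximal in the second. We choose a subspace $E'_v\subset E_v$ of dimension $\nu$, and a parahoric subgroup $P'_v\subset P_v$ of $\SU(E'_v)$, as follows.

If $v$ splits, take a coordinate subspace for a basis adapted to $P_v$. Then $P'_v$ is hyperspecial or Iwahori along with $P_v$. In the Iwahori case, $e'(P_v)/e'(P'_v)\geqslant(q_v^5-1)/(q_v-1)>5$.

If $v$ does not split, write $E_v=H_1\perp H_2\perp E_0$, with hyperbolic planes $H_1,H_2$, so that the vertex fixed by $P_v$ lies in the corresponding apartment. Take $E'_v=H_2\perp E_0$ if $\nu=3$, and $E'_v=H_1\perp H_2$ if $\nu=4$. The root groups of $\SU(E'_v)$ are subgroups of those of $G$, with the induced filtrations ([T], 1.15). So the vertex determines a parahoric subgroup $P'_v\subset P_v$. For a suitable order of $H_1,H_2$, the local factors are as follows; here $q=q_v$ and $[r]=(q^r+1)/(q+1)$.
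$$\begin{array}{cc|ccc}
v&\text{type of }P_v&e'(P_v)&e'(P'_v),\ \nu=3&e'(P'_v),\ \nu=4\\ \hline
\text{inert}&{\rm U}_5&1&1&1\\
&{\rm U}_3\times{\rm U}_2&(q^2+1)[5]&1&(q^2+1)[3]\\
&{\rm U}_1\times{\rm U}_4&[5]&[3]&1\\ \hline
\text{ramified}&{\rm SO}_5&1&1&q^2+1\\
&{\rm SO}_3\times{\rm Sp}_2&q^2+1&1&(q^2+1)(q+1)\\
&{\rm Sp}_4&1&1&1
\end{array}$$
(In the last three rows, the reductive quotient of $P'_v$ for $\nu=4$ has root system $D_2$, $A_1$, $C_2$ respectively.) Put $\mu'=R_\nu\prod_ve'(P'_v)$. The product of $q_v^2+1$ over the ramified places is at most $f^{2.1}$. So \eqref{vol} gives
\begin{equation}\label{ratio}
\frac{\mu}{\mu'}\geqslant\frac{R_5}{\eta R_3}\quad(\nu=3),\qquad\frac{\mu}{\mu'}\geqslant\frac{R_5}{\eta f^{2.1}R_4}\quad(\nu=4).
\end{equation}

\no{5.3} We want a subspace $E'\subset E$ of signature $(2,\nu-2)$ at $v_0$ which is isometric to $E'_v$ at every finite $v$. By the Hasse principle for hermitian forms, the only obstruction is the product formula for the determinant. For $\nu=4$ all the local determinants are trivial. For $\nu=3$ the complement must be hyperbolic at the finite places and definite at the $d$ real places, which is possible if $d$ is even.

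In these cases, Witt's theorem and strong approximation let us move $E'$ by an element of $G(k)$ so that its completion at each $v$ is $P_v$-conjugate to $E'_v$. Then $\Lambda$ contains a principal arithmetic subgroup $\Lambda'$ of $\SU(E')$. By [P], its covolume, normalized as $\mu$ is, equals $\mu'$.

If $\nu=3$ and $d$ is odd, we change $E'_v$ at one inert place where $P_v$ is hyperspecial. There we span it by three orthogonal vectors of the unimodular lattice, whose norms are $1$, $1$ and a uniformizer. The obstruction disappears. The group $P_v\cap\SU(E'_v)$ now has index $q_v+1$ in a parahoric subgroup with $e'=[3]$, so the covolume of $\Lambda'$ becomes $(q_v^3+1)\mu'$. We take this place to be $\mathfrak p$, so that the extra factor divides $p^6-1$.

Let $\theta$ be the sum, over $\Lambda'\backslash\Gamma$, of the translates of an invariant Thom form of the symmetric space of $\SU(E')$ in $X$. If $\nu=4$, multiply it by $c_1(\cA^\vee)$. It has integral periods on every good cover. The compact dual of the subspace has class $s_{(1,1)}(\cA^\vee)$. So by proportionality, $\theta_u$ is, up to sign, the covolume of $\Lambda'$ times $\sigma_{\{1,2\}}$ if $\nu=3$, and times $\sigma_{\{1\}}$ if $\nu=4$.

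Apply Lemma 2 to $\theta$ and the class $z$ of Proposition 1, with $p$ chosen as in Lemma 1(b). We find that $\mu/\mu'$ is a submultiple of $w_2(k)$ if $\nu=4$. If $\nu=3$, it is a submultiple of $C$, where $C=W_2(k)$ for even $d$ and $C=W_3(k)$ for odd $d$. Now use \eqref{ratio}, the functional equations, and the bounds $\zeta_k(4)L_{\ell|k}(5)>1$ and $L_{\ell|k}(5)>\zeta(5)^{-d}$. We get
\begin{align}
D_k^8f^{4.5}&<105988^d\,\eta\,C&&(\nu=3),\label{I}\\
D_k^{4.5}f^{2.4}&<424^d\,\eta\,w_2(k)&&(\nu=4).\label{II}
\end{align}

\no{5.4} We show that these bounds contradict Lemma 4. Recall that $f\geqslant3$ for odd $d$.

\smallskip
\noindent$\bullet$ Let $d\geqslant3$ and $\nu=4$. By \eqref{eta} and \eqref{II}, $D_k^{3.5}f^{1.4}<2w_\ell\,w_2(k)\,55.51^d$. This gives $D_k<243$ for $d=3$ and $D_k<1530$ for $d=4$, and these fields are listed in 4.1. For $d\geqslant5$, using $w_2(k)\leqslant24d^3$, it gives $D_k^{1/d}<6.8$, which is impossible.

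\smallskip
\noindent$\bullet$ Let $d\geqslant3$ and $\nu=3$. By \eqref{eta} and \eqref{I}, $\delta^{7d}<6\cdot27748^dW_3(k)$. Use \eqref{wtab} for $d\leqslant5$ and Lemma 1(a) for $d\geqslant6$. We get $\delta<11.5$, so $\eta=1$ by \eqref{odl}. Now \eqref{I} gives $D_k^{1/d}<8.11$ for $d\geqslant6$ and $D_k<11800$ for $d=5$, and both are impossible. For $d=4$ it gives $D_k<1400$. For $d=3$ it gives $D_k<433$, and $D_k<266$ if $k$ is not cyclic. These fields are listed in 4.1.

\smallskip
\noindent$\bullet$ Let $d=2$ and $D_k>13$. Then $w_\ell\leqslant6$, and with \eqref{eta} the two bounds give $D_kf^{1/2}<75$ and $D_kf^{0.4}<51$ respectively. So $k$ is listed in 4.1, and $(D_k,f)\neq(41,49)$.

\smallskip
\noindent$\bullet$ By Lemma 4, the only case left is $D_k=5$, $f>96$. Then $w_\ell=2$ and $\zeta_k(2)<1.17$, so $\eta<0.15f$ by \eqref{eta}. Either bound gives $f<254$. Hence $\delta<9$, and $\eta=1$ by \eqref{odl}. Either bound now gives $f<96$, a contradiction.

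\no{5.5} Therefore $s=5$, and $\mu\leqslant1$ by Lemma 3. The algebra $\cD$ ramifies above some $v\in\cT$, and there $e'(P_v)=\prod_{r=1}^4(q_v^r-1)\geqslant315$. So $63R_5/\eta\leqslant1$, and \eqref{low} gives $\delta<5.5$. If $d\geqslant2$, then $d\leqslant4$, the field $k$ is listed in 4.1, $D_k\neq41$, and $f<37$ when $D_k=5$. This contradicts Lemma 4, so $k=\bQ$.

Now \eqref{R} and \eqref{eta} give $D_\ell\leqslant15$. Hence $\eta=1$, and $D_\ell^7e'(P_v)<5/A_5<2.6\cdot10^9$. For $D_\ell=3,4,7,8,11,15$, the smallest split prime is $7,5,2,3,3,2$ respectively. This leaves only $D_\ell=7$ and $v=2$.

For this field $R_5=1/315$, so the place $2$ gives the lower bound $1/5$ for $\mu$ in \eqref{vol}. Suppose that $P_7$ is not special, or that $P_q$ is not hyperspecial for some $q\neq2,7$. This multiplies the lower bound by at least $50$: by the table in 5.2 for a nonsplit prime, and because $e'(P_q)\geqslant q^4\geqslant11^4$ for a split one. As $\mu\leqslant1$, neither can happen.

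Thus $\Lambda$ is one of the groups constructed in [PY1], 5.1. Conversely, for these groups $X/\Lambda$ has the Betti numbers of $X_u$ ([PY1], 5.2), and hence so does the quotient by any larger lattice. Together with Theorem 2, this proves our main result.

\begin{theo}
Let $n>3$ be odd and $0<m<n$. Let $\Gamma$ be an arithmetic subgroup of $\PU(n-m,m)$, not necessarily torsion-free, such that $b_N(\Gamma)=b_N({\bf Gr}_{m,n})$, where $N=m(n-m)$.

{\rm (a)} If $\Gamma$ is cocompact, then $n=5$, $k=\bQ$, $\ell=\bQ(\sqrt{-7})$, and $\cD$ has degree $5$ and ramifies exactly above $2$. Moreover, $\Gamma$ is contained in the normalizer of one of the groups $\Lambda$ of {\rm [PY1], 5.1}. The quotient of $X$ by each of these normalizers has the Betti numbers of ${\bf Gr}_{m,5}$.

{\rm (b)} If $\Gamma$ is not cocompact, then either $n=5$, or $n=7$ and $\cD=\ell=\bQ(\sqrt{-3})$.
\end{theo}

\noindent{\bf Remark.} In case (a), the map $X\to X/\Gamma$ is unramified in codimension one by Lemma 3, so the canonical class of $X/\Gamma$ is ample. It follows that no weighted projective space of even dimension $\geqslant4$ is the quotient of a ball by a cocompact arithmetic group.

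\sect{References}

\bib{ACT} Allcock, D., Carlson, J., Toledo, D., {\it The complex hyperbolic geometry of the moduli space of cubic surfaces.} J.\,Algebraic Geom. {\bf 11}(2002), 659--724.

\bib{BP} Borel, A., Prasad, G., {\it Finiteness theorems for discrete subgroups of bounded covolume in semisimple groups.} Publ.\,Math.\,IHES {\bf 69}(1989), 119--171.

\bib{D} Diaz y Diaz, F., {\it Tables minorant la racine $n$-i\`eme du discriminant d'un corps de degr\'e $n$.} Publ.\,Math.\,d'Orsay 80.06 (1980).

\bib{DM} Deligne, P., Mostow, G.\,D., {\it Commensurabilities among lattices in $\PU(1,n)$.} Annals of Math.\,Studies {\bf 132} (1993).

\bib{DR} Deligne, P., Ribet, K., {\it Values of abelian $L$-functions at negative integers over totally real fields.} Inv.\,Math. {\bf 59}(1980), 227--286.

\bib{dSG} de Shalit, E., Goren, E., {\it Supersingular curves on Picard modular surfaces modulo an inert prime.} arXiv:1607.04170.

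\bib{FI} Fox, M., Imai, N., {\it The supersingular locus of the Shimura variety of ${\rm GU}(2,n-2)$.} arXiv:2108.03584.

\bib{H} Helm, D., {\it Towards a geometric Jacquet-Langlands correspondence for unitary Shimura varieties.} Duke Math.\,J. {\bf 155}(2010), 483--518.

\bib{HTX} Helm, D., Tian, Y., Xiao, L., {\it On Tate conjecture for the special fibers of some unitary Shimura varieties.} arXiv:1410.2343.

\bib{JR} Jones, J., Roberts, D., {\it A database of number fields.} LMS J.\,Comput.\,Math. {\bf 17}(2014), 595--618.

\bib{Ki} Kisin, M., {\it Integral models for Shimura varieties of abelian type.} J.\,Amer.\,Math.\,Soc. {\bf 23}(2010), 967--1012.

\bib{Ko} Kottwitz, R., {\it Points on some Shimura varieties over finite fields.} J.\,Amer.\,Math.\,Soc. {\bf 5}(1992), 373--444.

\bib{L} Lau, E., {\it Smoothness of the truncated display functor.} J.\,Amer.\,Math.\,Soc. {\bf 26}(2013), 129--165.

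\bib{MW} Martin, K., Wakatsuki, S., {\it Mass formulas and Eisenstein congruences in higher rank.} J.\,Number Theory {\bf 257}(2024).

\bib{NM} Nakano, R., Matsukawa, H., {\it Weighted configurations and the nonexistence of arithmetic ball quotient compactifications.} arXiv:2610.23228.

\bib{P} Prasad, G., {\it Volumes of $S$-arithmetic quotients of semi-simple groups.} Publ.\,Math.\,IHES {\bf 69}(1989), 91--117.

\bib{PY1} Prasad, G., Yeung, S.-K., {\it Arithmetic fake projective spaces and arithmetic fake Grassmannians.} Amer.\,J.\,Math. {\bf 131}(2009), 379--407; arXiv:math/0602144.

\bib{PY2} Prasad, G., Yeung, S.-K., {\it Nonexistence of arithmetic fake compact hermitian symmetric spaces of type other than $A_n$ $(n\leqslant4)$.} J.\,Math.\,Soc.\,Japan {\bf 64}(2012), 683--731.

\bib{T} Tits, J., {\it Reductive groups over local fields.} Proc.\,Symp.\,Pure Math. {\bf 33}(1979), Part I, 29--69.

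\bib{ViW} Viehmann, E., Wedhorn, T., {\it Ekedahl-Oort and Newton strata for Shimura varieties of PEL type.} Math.\,Ann. {\bf 356}(2013), 1493--1550.

\bib{VoW} Vollaard, I., Wedhorn, T., {\it The supersingular locus of the Shimura variety of ${\rm GU}(1,n-1)$ II.} Inv.\,Math. {\bf 184}(2011), 591--627.

\bib{XZ} Xiao, L., Zhu, X., {\it Cycles on Shimura varieties via geometric Satake.} arXiv:1707.05700.

\end{document}
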